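\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fE}{\mathfrak E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
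\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\sT}{\mathscr T}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\mathbb P}
\newcommand{\G}{\Gamma}
\newcommand{\Fi}{F_\infty}
\newcommand{\bs}{\backslash}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[The Eisenstein ideal and the component group]{The Eisenstein ideal and the component group at infinity in arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G09, 11G18, 11F12}
\keywords{Drinfeld modular curves; Component groups; Eisenstein ideal.}

\begin{abstract}
For Drinfeld modular Jacobians whose level has degree $3$, Papikian and Wei identified the Hecke algebra modulo the Eisenstein ideal with the component group at infinity. They asked whether in general it is isomorphic to the Eisenstein part of that group. We prove that, away from the characteristic $p$, the two groups are isomorphic for every level, and we compute their order. The isomorphism holds at $p$ as well for square-free levels of degree at most $p+1$. For every $q$, it fails at $p$ for the levels $T(T^{p+1}-1)$ and $T^r$, $r\geq 5$.
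\end{abstract}

\maketitle

\section{Introduction}

Mazur's Eisenstein ideal \cite{Mazur} measures congruences between cusp forms and Eisenstein series, and one expects its index to be the order of a finite group attached to the modular Jacobian. For Drinfeld modular curves of prime level, P\'al \cite{Pal}, \cite{PalIJNT} showed that the cuspidal divisor group plays this role. For composite level, Papikian and Wei \cite{PW} found a different candidate, which has no counterpart over $\Q$: the component group at infinity. They established the expected isomorphism for levels of degree $3$, and asked what happens in general. In this paper we answer their question. The answer is positive away from the characteristic, and negative at the characteristic.

\vspace{0.1in}

Let $q$ be a power of a prime $p$, let $A=\F_q[T]$ and $F=\F_q(T)$, and put $|a|=q^{\deg(a)}$. Throughout, $\fn\lhd A$ is a non-zero proper ideal. Let $\T(\fn)$ be the ring generated by all Hecke operators $T_\fm$ on the lattice $\cH_0(\fn,\Z)$ of cuspidal harmonic cochains for $\G_0(\fn)$. The \textit{Eisenstein ideal} $\fE(\fn)\lhd\T(\fn)$ is generated by $T_\fp-|\fp|-1$ for the primes $\fp\nmid\fn$. It has finite index, and the prime divisors of the index are the \textit{Eisenstein prime numbers} for $\fn$.

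Let $J_0(\fn)$ be the Jacobian of the Drinfeld modular curve $X_0(\fn)$, and let $\Phi_\infty$ be its component group at $\infty$. The first Fourier coefficient defines an element of $\Phi_\infty$ (see \S\ref{ssMP}), and hence a homomorphism of $\T(\fn)$-modules
$$
\theta_\fn:\T(\fn)/\fE(\fn)\longrightarrow\Phi_\infty/\fE(\fn)\Phi_\infty.
$$
The target is dual to the subgroup $\Phi_\infty[\fE(\fn)]$ annihilated by $\fE(\fn)$, so these two are isomorphic as abelian groups. For $\deg(\fn)=3$, Theorem 1.2 of \cite{PW} says that $\fE(\fn)$ annihilates $\Phi_\infty$ and that $\theta_\fn$ is an isomorphism. The first assertion already fails in degree $4$; see \cite[Examples 8.8, 8.10]{PW}. Question (a) in \cite{PW} asks whether
\begin{equation}\label{eqQ}
\T(\fn)/\fE(\fn)\cong\Phi_\infty[\fE(\fn)]
\end{equation}
for every $\fn$. Beyond degree $3$, this was proved there for prime $\fn$, and for $\fn=(T^2+T+1)^2$ when $q=2$. Our main result is the following:

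\begin{thm}\label{thm1}
For every $\fn=\fp_1^{r_1}\cdots\fp_s^{r_s}$, the map $\theta_\fn\otimes\Z[p^{-1}]$ is an isomorphism. In particular, the prime-to-$p$ parts of the groups in (\ref{eqQ}) are isomorphic. Their order is
$$
N(\fn)=\frac{\nu}{(q-1)^{2^{s-1}-1}(q^2-1)^{\tau-1}}\prod_{i=1}^s\frac{(|\fp_i|^2-1)^{\tau r_i/(r_i+1)}}{|\fp_i|+1},
$$
where $\tau=\prod(r_i+1)$, and $\nu=q+1$ if some $\fp_i$ has odd degree, $\nu=1$ otherwise.
\end{thm}

\begin{rem}
(1) The closest earlier results for composite level are in \cite{PW3} (square-free level) and \cite{Ho2} (prime power level). There, Eisenstein congruences are used to determine the rational torsion of $J_0(\fn)$ at the primes not dividing $q(q-1)$. Theorem \ref{thm1} includes the primes dividing $q-1$.\\
(2) To obtain an isomorphism of Hecke modules one has to use the quotient of $\Phi_\infty$ rather than the subgroup; see Example \ref{exMod}.
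\end{rem}

It remains to compare the $p$-primary parts. For square-free levels a condition on derivatives of polynomials appears.

\begin{defn}
A square-free $\fn$ is \textit{exceptional} if there are a prime $\fp\mid\fn$ and a monic $x\in A$, not a $p$-th power, such that all prime factors of $x$ divide $\fn/\fp$, and $\fp^p$ divides $x'=dx/dT$.
\end{defn}

\begin{thm}\label{thm2}
Let $\fn$ be square-free.
\begin{itemize}
\item[(i)] If $\fn$ is not exceptional, then $p$ is not an Eisenstein prime number for $\fn$. Hence $\theta_\fn$ is an isomorphism, and the groups in (\ref{eqQ}) are isomorphic, of order $N(\fn)$. This applies whenever $\deg(\fn)\leq(p+1)\deg(\fp)$ for all primes $\fp\mid\fn$, in particular whenever $\deg(\fn)\leq p+1$.
\item[(ii)] If $\fn=T(T^{p+1}-1)$, then $p$ divides the order of $\T(\fn)/\fE(\fn)$, but not the order of $\Phi_\infty[\fE(\fn)]$.
\end{itemize}
\end{thm}

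Thus the bound $p+1$ is optimal for every $q$. For comparison, P\'al \cite{PalIJNT} proved that $p$ is never an Eisenstein prime number for the \textit{new} quotient of the Hecke algebra of square-free level. The congruence in (ii) comes from an old form which is supersingular at $T$.

When $\fn$ is neither square-free nor the square of a prime, $p$ is an Eisenstein prime number by \cite[Thm.\ 1.9]{PW}. For such levels we prove:

\begin{thm}\label{thm3}
Assume $\fn$ is not square-free.
\begin{itemize}
\item[(i)] If $\theta_\fn$ is surjective, then $\fn=\fp^2$, or $\fn=\fp^2\fq$ with $\deg(\fp)=1$. Here $\fp$ and $\fq$ are primes, possibly equal.
\item[(ii)] If $\fn=T^r$ with $r\geq5$, then the groups in (\ref{eqQ}) are not isomorphic.
\end{itemize}
\end{thm}

Theorem \ref{thm1} is proved in Section \ref{sAway}, after some calculations with Eisenstein series in Section \ref{sES}. The main step is to show that, for $\ell\neq p$, every cuspidal cochain which is Eisenstein modulo a power of $\ell$ is congruent to an Eisenstein series. Such a cochain is then orthogonal to all cusp forms, and this places it in $\Phi_\infty$. To control the operators $U_\fp$ we adapt an idea of Ribet and Wake \cite{RW}.

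Theorem \ref{thm2} is proved in Section \ref{sSF}. An Eisenstein congruence modulo $p$ produces a purely inseparable torsion point, and we obtain the polynomial $x$ by pulling back an invariant differential along this point. This way of studying inseparable points is due to Kim \cite{Kim} and R\"ossler \cite{Rossler}. Theorem \ref{thm3} is proved in Section \ref{sNSF}.

We do not determine the $p$-primary parts of the groups in (\ref{eqQ}) in general. In particular, we do not know whether $p$ is an Eisenstein prime number for every exceptional $\fn$.

\section{Preliminaries}

Unless another reference is given, the facts in \S\S\ref{ssNot}--\ref{ssMP} can be found in \cite[\S2 and Lem.\ 3.1]{PW}.

\subsection{Notation}\label{ssNot}
We identify ideals of $A$ with their monic generators. For $b\mid\fn$ put $\tilde b=\gcd(b,\fn/b)$, and write $b\parallel\fn$ if $\tilde b=1$. In that case $W_b$ denotes an Atkin-Lehner matrix. Put $\sigma(m)=\sum_{d\mid m}|d|$, with $\sigma(m/d)=0$ if $d\nmid m$. Let $\Fi=\F_q(\!(\pi)\!)$, where $\pi=T^{-1}$, and let $\cO_\infty$ be its ring of integers.

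We abbreviate $\G=\G_0(\fn)$, $\T=\T(\fn)$, $\fE=\fE(\fn)$, $J=J_0(\fn)$, $H=\cH_0(\fn,\Z)$ and $H^\vee=\Hom(H,\Z)$. For $\fp\mid\fn$ we write $U_\fp$ for $T_\fp$. The $T_\fp$ with $\fp\nmid\fn$ generate a subring $\T^0$. If $m$ is coprime to $\fn$, then $T_m\equiv\sigma(m)$ modulo $\fE$. If $\deg(\fn)\leq2$, then $H=0$.

\subsection{Harmonic cochains}
The oriented edges of the Bruhat-Tits tree $\sT$ correspond, $\GL_2(\Fi)$-equivariantly, to the discs
$$e(k,y)=y+\pi^k\cO_\infty\qquad(k\in\Z,\ y\in\Fi)$$
and their complements in $\p^1(\Fi)$. The edge $e(k,y)$ points to $\infty$, and passing to the complement reverses the orientation. Let $\cH(\fn,R)$ be the module of $\G$-invariant harmonic cochains with values in a ring $R$.

The graph $\G\bs\sT$ is the union of a finite graph and finitely many half-lines, the cusps. Each cusp is represented by a reduced fraction $a/b$ with a unique $b\mid\fn$, its \textit{level}. If $b\parallel\fn$, there is one cusp $[b]$ of level $b$. Otherwise there are $\varphi(\tilde b)/(q-1)$ of them, where $\varphi$ is Euler's function. Let $\Div^0$ be the group of divisors of degree zero on the set of cusps.

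Let $n(e)$ be the order of the stabilizer of an edge $e$ in $\G/\F_q^\times$, and let $K$ be a field of characteristic $0$. The map $f\mapsto f^\flat$, $f^\flat(e)=f(e)/n(e)$, identifies $\cH(\fn,K)$ with the space of \textit{flows} on $\G\bs\sT$, i.e., of alternating functions on edges whose sum at each vertex is zero. By \cite{GN}, it identifies $H$ with the group $H_1(\G\bs\sT,\Z)$ of finitely supported $\Z$-valued flows.

A flow is constant along each half-line. The values of $f^\flat$ on the edges pointing away from the cusps define a divisor $\res(f)\in\Div^0\otimes K$, which vanishes exactly when $f\in H\otimes K$. Paths between cusps show that $\Div^0\subseteq\res\cH(\fn,\Z)$.

\subsection{Fourier expansion}
Let $\eta(\sum y_i\pi^i)=\eta_0(\mathrm{Tr}_{\F_q/\F_p}y_1)$, where $\eta_0$ is a non-trivial character of $\F_p$. A $K$-valued harmonic cochain $f$ invariant under the upper-triangular subgroup of $\GL_2(A)$ has an expansion
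\begin{equation}\label{eqFE}
f(e(k,y))=q^{1-k}\Big(a_0(f)+\sum_{\substack{0\neq m\in A\\ \deg(m)\leq k-2}}a_m(f)\eta(my)\Big),
\end{equation}
where $a_m(f)\in K$ depends only on the ideal $(m)$. In the notation of \cite{PW}, $a_m(f)=q|m|f^\ast(m)$ for $m\neq0$, and $f^\ast(1)=-f(e(2,\pi))$. If $K=\Q_\ell$ with $\ell\neq p$, then $f$ is $\Z_\ell$-valued if and only if all $a_m(f)$, including $a_0(f)$, lie in $\Z_\ell$. Put $f_d=f|\sm d001$. Then
\begin{equation}\label{eqHecke}
a_1(f|T_m)=a_m(f),\qquad a_m(f|U_\fp)=a_{m\fp}(f),\qquad a_m(f_d)=|d|a_{m/d}(f).
\end{equation}
Gekeler \cite[Thm.\ 3.17]{Analytical} proved that the $\T$-linear map
\begin{equation}\label{eqGek}
\T\to H^\vee,\qquad t\mapsto\big(f\mapsto(f|t)^\ast(1)\big),
\end{equation}
becomes an isomorphism after inverting $p$.

\subsection{The monodromy pairing}\label{ssMP}
For $f\in\cH(\fn,R)$ and $g\in H$, put
$$(f,g)=\sum f(e)g^\flat(e)\in R,$$
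the sum being over the non-oriented edges of $\G\bs\sT$. Let $\iota:H\to H^\vee$ be the resulting map. Then $\Phi_\infty=H^\vee/\iota(H)$ as a $\T$-module, and $\theta_\fn$ is the map induced by (\ref{eqGek}).

Equivalently, $\Phi_\infty$ is the orthogonal complement of $H$ in $H\otimes\Q/\Z$, where now $t\in\T$ acts by its adjoint $W_\fn tW_\fn$. The pairing induces a perfect $\Q/\Z$-valued pairing on $\Phi_\infty$, for which $\T^0$ is self-adjoint. Hence $\Phi_\infty[\fE]$ is dual to $\Phi_\infty/\fE\Phi_\infty$.

By \cite{GR}, $J(\bar F_\infty)$ is the quotient of $\Hom(H,\bar F_\infty^\times)$ by a lattice, which the valuation maps isomorphically onto $\iota(H)$. This gives a $\T$-equivariant surjection
\begin{equation}\label{eqVal}
J(\bar F_\infty)\to\Hom(H,\Q)/\iota(H),
\end{equation}
extending the specialization map $J(\Fi)\to\Phi_\infty$. Its kernel is uniquely $p$-divisible, so (\ref{eqVal}) is bijective on $p$-primary torsion.

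\subsection{Newforms}\label{ssNew}
The space $H\otimes\bar\Q$ has a basis consisting of the $g_d$, where $g$ runs over the normalized newforms of levels $\fm\mid\fn$, and $d\mid\fn/\fm$. Let $\lambda_\fp=\lambda_\fp(g)$ be the eigenvalue of the $\fp$-th Hecke operator of level $\fm$ on $g$. It is $\pm1$ if $\fp\parallel\fm$, and $0$ if $\fp^2\mid\fm$.

Fix $\ell\neq p$ and an embedding $\bar\Q\subset\bar\Q_\ell$. By \cite{Drinfeld} and \cite{Lafforgue}, there is a bijection $g\mapsto\rho_g$ from the newforms of level $\fm$ to the irreducible two-dimensional $\ell$-adic representations of $\mathrm{Gal}(F^\sep/F)$ which have cyclotomic determinant and conductor $\fm\infty$, and which at $\infty$ are isomorphic to the representation of a Tate curve. A Frobenius element at $\fp$ has trace $\lambda_\fp$ if $\fp\nmid\fm$, and trace $\lambda_\fp(1+|\fp|)$ if $\fp\parallel\fm$.

Up to isogeny, $J$ is a product of abelian varieties $B_g$, with $R_g=\Z[\lambda_\fp(g):\fp\text{ prime}]$ acting on $B_g$. The reduction of $B_g$ is split toric at $\infty$, toric at $\fp\parallel\fm$, and good at $\fp\nmid\fm$. In the last case the Frobenius and Verschiebung endomorphisms of the reduction satisfy the Eichler-Shimura relations
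$$\Fr_\fp+\Ver_\fp=\lambda_\fp,\qquad\Fr_\fp\Ver_\fp=|\fp|.$$

\section{Eisenstein series}\label{sES}

For an invertible holomorphic function $u$ on the Drinfeld half-plane, let $r(u)$ be its van der Put transform. This is the $\Z$-valued harmonic cochain which is the coboundary of the function $v\mapsto\log_q\|u\|_v$ on the vertices of $\sT$. For $x\in\Fi$, the value of $r(z-x)$ on $e(k,y)$ is $1$ if $x\in e(k,y)$, and $0$ otherwise.

Let $\Delta$ be the Drinfeld discriminant function, let $\Delta_d(z)=\Delta(dz)$, and put
$$G=\frac{r(\Delta)}{(q-1)(q^2-1)}.$$
Gekeler \cite[\S2]{Discriminant} computed the Fourier coefficients of $r(\Delta)$. In our normalization they are
\begin{equation}\label{eqG}
a_0(G)=\frac1{1-q^2},\qquad a_m(G)=\sigma(m)\quad(m\neq0).
\end{equation}
Together with (\ref{eqHecke}), this gives
\begin{equation}\label{eqUG}
G_d|U_\fp=\begin{cases}|\fp|G_{d/\fp}&\text{if }\fp\mid d,\\(|\fp|+1)G_d-G_{d\fp}&\text{if }\fp\nmid d.\end{cases}
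\end{equation}
Similarly, $G_d|T_\fp=(|\fp|+1)G_d$ if $d\mid\fn$ and $\fp\nmid\fn$.

For a vector $c=(c_d)_{d\mid\fn}$ with entries in $K$, put $E_c=\sum c_dG_d$ and $\Sigma(c)=\sum c_d$. Since $\Delta_d$ has weight $q^2-1$,
\begin{equation}\label{eqTr}
E_c|\gamma-E_c=\frac{\Sigma(c)}{q-1}\,r(\gamma_{21}z+\gamma_{22})\qquad\text{for }\gamma=(\gamma_{ij})\in\G.
\end{equation}
Let $M$ be the matrix, indexed by the divisors of $\fn$, with entries
\begin{equation}\label{eqM}
M_{b,d}=\frac{|\fn|\,|\gcd(b,d)|^2}{|d|\,|\gcd(b^2,\fn)|}=\prod_{\fp\mid\fn}|\fp|^{\max(i,r-i)-|i-j|},
\end{equation}
where $r,i,j$ are the exponents of $\fp$ in $\fn,b,d$. Part (ii) of the next lemma is a form of the known formula for the divisor of $\Delta_d$; cf.\ \cite[\S3]{Discriminant}.

\begin{lem}\label{lemEis}
Assume $\Sigma(c)=0$, so that $E_c\in\cH(\fn,K)$. Put $x=Mc/(q^2-1)$.
\begin{itemize}
\item[(i)] $(E_c,g)=0$ for all $g\in H$.
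\item[(ii)] The coefficient of $\res(E_c)$ at a cusp of level $b$ is $x_b/(q-1)$ if $b\parallel\fn$, and $x_b$ otherwise.
\end{itemize}
\end{lem}
\begin{proof}
The cochain $E_c$ is a linear combination of the $r(\Delta_d/\Delta)$, so it is the coboundary of a function on the vertices of $\G\bs\sT$. As $g^\flat$ is a cycle, (i) follows.

Let $\gamma=\sm a{a'}b{b'}\in\GL_2(A)$ and $\delta=\gcd(b,d)$. Since $\sm d001\gamma\in\GL_2(A)\sm\delta\ast0{d/\delta}$, the function $(\Delta_d/\Delta)(\gamma z)$ is a constant multiple of $\Delta(\delta^2z/d+\ast)/\Delta(z)$. For $k\ll0$, the edge $e=\gamma e(k,0)$ points to the cusp $a/b$, and (\ref{eqG}) gives
$$E_c(e)=\frac{q^{1-k}}{1-q^2}\sum_dc_d\frac{|\gcd(b,d)|^2}{|d|}.$$
The stabilizer of $e$ in $\G$ consists of the $\gamma\sm\alpha\beta0{\alpha'}\gamma^{-1}$ with $\alpha,\alpha'\in\F_q^\times$, $\deg(\beta)\leq-k$ and $b\beta\equiv b'(\alpha-\alpha')$ modulo $\fn/b$. There are solutions with $\alpha\neq\alpha'$ exactly when $b\parallel\fn$. So $n(e)$ equals $q^{1-k}|\gcd(b^2,\fn)|/|\fn|$, multiplied by $q-1$ if $b\parallel\fn$. This proves (ii).
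\end{proof}

\begin{lem}\label{lemRes}
For $\ell\neq p$, the $\Z_\ell$-module $\res\cH(\fn,\Z_\ell)$ is spanned by $\Div^0$ and the divisors $([b]-[\fn/b])/(q-1)$ with $b\parallel\fn$.
\end{lem}
\begin{proof}
Let $\cR$ be the ring of $2\times2$ matrices over $A$ which are upper-triangular modulo $\fn$. For a vertex or edge $v$ of $\sT$, let $\cR_v$ be the intersection of $\cR$ with the maximal or Iwahori order at $\infty$ attached to $v$. This is a finite $\F_q$-algebra, whose unit group is the stabilizer of $v$ in $\G$. For an idempotent $\epsilon\neq0,1$ of $\cR$, the $v$ with $\epsilon\in\cR_v$ form the line $L_\epsilon\subset\sT$ joining the two eigenspaces of $\epsilon$.

Call an edge \textit{special} if it lies on some $L_\epsilon$. The quotient of $\cR_e$ by its radical is $\F_q\times\F_q$ if $e$ is special, and $\F_q$ otherwise. Accordingly, the prime-to-$p$ part of $n(e)$ is $q-1$ or $1$.

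The diagonal entries of $\epsilon$ are complementary idempotents modulo $\fn$. After conjugating by a suitable $W_b$, we may assume that they are $1$ and $0$, in this order. Generators of the image and of the kernel of $\epsilon$ on $A^2$ then form the columns of a matrix in $\G$, which diagonalizes $\epsilon$. Hence the special edges of $\G\bs\sT$ are the images of the edges of the lines from $W_b0$ to $W_b\infty$. These lines join the distinct cusps $[b]$ and $[\fn/b]$.

If $L_\epsilon$ and $L_{\epsilon'}$ pass through a vertex $v$, then $\{\epsilon,1-\epsilon\}$ and $\{\epsilon',1-\epsilon'\}$ are conjugate under $\cR_v^\times$, by the Krull-Schmidt theorem. Thus each vertex of $\G\bs\sT$ meets at most two special edges. It follows that the special edges form disjoint lines in $\G\bs\sT$, one for each pair $\{[b],[\fn/b]\}$.

If $f\in\cH(\fn,\Z_\ell)$, then $f^\flat$ modulo $\Z_\ell$ is a flow annihilated by $q-1$ and supported on these lines. It is therefore constant along each of them. Conversely, the flow with value $1/(q-1)$ along one such line, and $0$ elsewhere, comes from $\cH(\fn,\Z_\ell)$.
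\end{proof}

\section{The Eisenstein ideal away from the characteristic}\label{sAway}

In this section $\ell\neq p$ is a prime number, and
$$\cE=(H\otimes\Q_\ell/\Z_\ell)[\fE].$$
By (\ref{eqGek}), $\cE$ is the Pontryagin dual of $(H^\vee/\fE H^\vee)\otimes\Z_\ell\cong(\T/\fE)\otimes\Z_\ell$.

\subsection{Congruences with Eisenstein series}
For square-free levels over $\Q$, the following relation appears in \cite{RW}.

\begin{lem}\label{lemU}
If $\fp$ has exponent $r\geq1$ in $\fn$, then
$$U_\fp^{r-1}(U_\fp-1)(U_\fp-|\fp|)\in\fE\otimes\Z_\ell.$$
\end{lem}
\begin{proof}
Embed $\T^0\otimes\Z_\ell$ in $\prod_g\bar\Q_\ell$, where $g$ runs over the newforms of level dividing $\fn$. For $\phi\in\mathrm{Gal}(F^\sep/F)$, put $t(\phi)=(\mathrm{tr}\,\rho_g(\phi))_g$. A Frobenius element at $\fq\nmid\fn$ is sent to $T_\fq$. By continuity and the Chebotarev theorem, $t(\phi)$ always lies in $\T^0\otimes\Z_\ell$, and is congruent to $1+\chi_\ell(\phi)$ modulo $\fE\otimes\Z_\ell$, where $\chi_\ell$ is the cyclotomic character. Take for $\phi$ a Frobenius element at $\fp$. It suffices to show that
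$$U_\fp^{r-1}\big(U_\fp^2-t(\phi)U_\fp+|\fp|\big)$$
annihilates each $g_d$. As $U_\fp$ commutes with $f\mapsto f_{d'}$ for $\fp\nmid d'$, we may assume $d=\fp^j$. Here $j\leq r-i$, where $i$ is the exponent of $\fp$ in the level of $g$. For $j\geq1$ we have $g_{\fp^j}|U_\fp=|\fp|g_{\fp^{j-1}}$.

If $i\geq2$, then $g|U_\fp=0$, so $g_d|U_\fp^{r-1}=0$. If $i=1$, then $g_d|U_\fp^{r-1}$ is a multiple of $g$, on which the quadratic factor acts as $(U_\fp-\lambda_\fp)(U_\fp-\lambda_\fp|\fp|)=0$. If $i=0$, then $g_d|U_\fp^{r-1}$ lies in the span of $g$ and $g_\fp$, where $U_\fp$ has characteristic polynomial $X^2-\lambda_\fp X+|\fp|$.
\end{proof}

\begin{prop}\label{propCong}
Let $f\in H\otimes\Q_\ell$ represent an element of $\cE$. There is a vector $c$ over $\Q_\ell$ with $\Sigma(c)=0$ such that $f-E_c$ is $\Z_\ell$-valued.
\end{prop}
\begin{proof}
All congruences between $\ell$-adic numbers in this proof are modulo $\Z_\ell$.

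First we match the non-constant Fourier coefficients. The map $t\mapsto a_1(f|t)$ sends $\fE\otimes\Z_\ell$ into $\Z_\ell$. By (\ref{eqHecke}) and Lemma \ref{lemU}, the function $a(m)=a_m(f)$ on monic polynomials satisfies
\begin{align*}
a(mm')&\equiv\sigma(m')a(m)&&\text{if }\gcd(m',m\fn)=1,\\
a(m\fp_i^2)&\equiv(|\fp_i|+1)a(m\fp_i)-|\fp_i|a(m)&&\text{if }\fp_i^{r_i-1}\mid m.
\end{align*}
A function with these properties is determined modulo $\Z_\ell$ by its values on the divisors of $\fn$. The functions $a_m(G_d)=|d|\sigma(m/d)$, $d\mid\fn$, satisfy the same relations as equalities. The matrix $(|d|\sigma(m/d))_{m,d\mid\fn}$ is triangular, with units of $\Z_\ell$ on the diagonal. Hence there is $c$ with $a_m(f)\equiv a_m(E_c)$ for all $m\neq0$. By (\ref{eqFE}),
\begin{equation}\label{eqKappa}
f-E_c\equiv\kappa\cdot\vol
\end{equation}
for some $\kappa\in\Q_\ell$, where $\vol$ is the harmonic cochain with $\vol(e(k,y))=q^{1-k}$.

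Next we use the invariance of $f$ under $\gamma=\sm10\fn1$. From (\ref{eqTr}) and (\ref{eqKappa}),
\begin{equation}\label{eqObs}
\frac{\Sigma(c)}{q-1}\,r(\fn z+1)+\kappa\,(\vol|\gamma-\vol)\equiv0.
\end{equation}
Let $\delta=\deg(\fn)$. On the disc $e(\delta+2,\pi^{\delta+1}-\fn^{-1})$ we have $|\fn z+1|=q^{-1}$, so $\gamma$ multiplies its radius by $q^2$. Evaluating (\ref{eqObs}) there gives $(q^2-1)\kappa\equiv0$. The disc $e(\delta,-\fn^{-1})$ is mapped by $\gamma$ to the complement of $e(\delta+1,\fn^{-1})$. Evaluating there gives
$$\frac{\Sigma(c)}{q-1}\equiv(q+1)q^{-\delta}\kappa.$$
Therefore $\Sigma(c)\in\Z_\ell$. Subtracting $\Sigma(c)$ from $c_1$ preserves (\ref{eqKappa}), with a new $\kappa$. So we may assume $\Sigma(c)=0$, and then the last congruence says that $(q+1)\kappa\in\Z_\ell$.

Finally we remove $\kappa$. Suppose some $\fp\mid\fn$ has odd degree. Then $(|\fp|-1)/(q-1)$ is $1$ modulo $q+1$, and (\ref{eqG}) gives $G-G_\fp\equiv\vol/(q+1)$. It suffices to add $(q+1)\kappa(G-G_\fp)$ to $E_c$.

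Suppose instead that all $\fp\mid\fn$ have even degree. Then $\F_{q^2}$ embeds in $A/\fn$, so an element of $\GL_2(\F_q)$ of order $q^2-1$ has a fixed point on $\p^1(A/\fn)=\GL_2(A)/\G$. A conjugate of this element lies in $\G$. It fixes a vertex of $\sT$ and permutes transitively the $q+1$ edges ending there. Every element of $\cH(\fn,\Q_\ell)$ vanishes on these edges. Applying this to $f-E_c$, we get $\kappa\equiv0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Let $f$ represent an element of $\cE$, and take $c$ as in Proposition \ref{propCong}. By Lemma \ref{lemEis} (i),
$$(f,g)=(f-E_c,g)\in\Z_\ell\qquad\text{for all }g\in H.$$
By duality, $\iota(H)$ maps to zero in $(H^\vee/\fE H^\vee)\otimes\Z_\ell$. This says that $\theta_\fn\otimes\Z_\ell$ is an isomorphism.

We now compute $\#\cE$. Suppose $\Sigma(c)=0$ and $\res(E_c)=\res(h)$ for some $h\in\cH(\fn,\Z_\ell)$. Then $E_c-h$ lies in $H\otimes\Q_\ell$ and represents an element of $\cE$, independent of $h$. This element is zero exactly when $E_c$ is $\Z_\ell$-valued. By Proposition \ref{propCong}, all of $\cE$ arises in this way.

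To make this explicit, consider the lattices of rank $\tau-1$
\begin{align*}
P&=\{c\in\Z_\ell^\tau\mid\Sigma(c)=0\},&
P_0&=\{c\in P\mid\textstyle\sum_d|d|c_d\in(q^2-1)\Z_\ell\},\\
L&=\{x\in\Z_\ell^\tau\mid\textstyle\sum_b\varphi(\tilde b)x_b=0\},&
L_0&=\{x\in L\mid x_b+x_{\fn/b}\in(q-1)\Z_\ell\text{ if }b\parallel\fn\}.
\end{align*}
By (\ref{eqG}) and triangularity, $E_c$ is $\Z_\ell$-valued if and only if $c\in P_0$. By Lemmas \ref{lemEis} and \ref{lemRes}, $h$ exists if and only if $Mc/(q^2-1)\in L_0$.

The matrix $M$ is a tensor product over the primes dividing $\fn$, and $\det(u^{|i-j|})_{0\leq i,j\leq r}=(1-u^2)^r$. So, up to a power of $q$,
$$\det M=\prod_i(|\fp_i|^2-1)^{\tau r_i/(r_i+1)}.$$
Moreover,
$$\sum_b\varphi(\tilde b)M_{b,d}=\psi:=|\fn|\prod_i(1+|\fp_i|^{-1})\qquad\text{for all }d\mid\fn.$$
Indeed, for $d=1$ this is a direct calculation, and the sum is independent of $d$ because $\res(G_d-G)$ has degree zero. Thus $MP$ is a sublattice of $L$, whose index is the $\ell$-part of $\det M/\psi$, and
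\begin{equation}\label{eqPres}
\cE\cong L_0\big/(q^2-1)^{-1}MP_0.
\end{equation}

Modulo $q^2-1$, the number $|d|$ is $1$ or $q$ according to the parity of $\deg(d)$. Hence $P/P_0\cong\Z_\ell/\nu\Z_\ell$. Since $q-1$ divides $\varphi(\tilde b)$ when $\tilde b\neq1$, the $2^{s-1}$ classes $x_b+x_{\fn/b}$ modulo $q-1$, for $x\in L$, are subject only to the relation that their sum is zero. Hence $L/L_0\cong(\Z_\ell/(q-1)\Z_\ell)^{2^{s-1}-1}$. Multiplying the indices, we find that $\#\cE$ is the $\ell$-part of
$$\frac{\nu\det M}{\psi\,(q^2-1)^{\tau-1}(q-1)^{2^{s-1}-1}},$$
which is $N(\fn)$ up to a power of $q$.\qed

\begin{example}\label{exMod}
Let $\fn=\fp\fq$, with $\fp\neq\fq$ of degree $3$. The groups in (\ref{eqQ}) are isomorphic by Theorem \ref{thm2} (i). We claim that they are not isomorphic as $\T$-modules.

Since $9\nmid q^2+q+1$, there is a prime $\ell\neq3$ dividing $q^2+q+1$, and $\ell\nmid q^2-1$. The isomorphism (\ref{eqPres}) is $\T$-equivariant, and becomes $\cE\cong L/MP$. All entries of $M$ are $1$ modulo $\ell$, so $MP\subseteq\ell L$ and $\cE/\ell\cE\cong\F_\ell^3$. By (\ref{eqUG}), $U_\fp$ acts on the coordinates $x$ through the matrix $\sm{|\fp|}{|\fp|-1}01$ in the tensor factor at $\fp$, and similarly for $U_\fq$. Thus $\T$ acts on $\cE/\ell\cE$ by scalars, and $\cE$ is not a cyclic $\T$-module. But $W_\fn$ gives a $\T$-isomorphism from $\cE$ to the $\ell$-primary part of $\Phi_\infty[\fE]$.
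\end{example}

\section{The characteristic: square-free levels}\label{sSF}

We begin with an elementary observation. Let $\fm$ be square-free, let $\fp\nmid\fm$, and let $x$ be a product of primes dividing $\fm$ which is not a $p$-th power. If $\fp^p\mid x'$, then $\fm x'/x$ is a non-zero polynomial divisible by $\fp^p$. Comparing degrees,
\begin{equation}\label{eqDeg}
\deg(\fm)\geq\begin{cases}p\deg(\fp)+1&\text{always},\\p\deg(\fp)+2&\text{if }p\mid\deg(x).\end{cases}
\end{equation}

\subsection{Inseparable torsion points}
Let $\fm$ be square-free. Let $B$ be an abelian variety over $F$ whose reduction is split toric at $\infty$, toric at the primes dividing $\fm$, and good elsewhere. In particular, $B$ is ordinary. At a place of bad reduction, after an unramified extension $K$ of the local field, $B$ is the analytic quotient of a split torus $\Hom(Y,\mathbb G_m)$ by a lattice $\Lambda$. The $K$-points which specialize to the identity component form the group $\Hom(Y,\cO_K^\times)$, which has no $p$-torsion.

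Let $R\subseteq\End_F(B)$ be a commutative ring containing, for almost all primes $\fq$, an element $T_\fq$ which reduces to $\Fr_\fq+\Ver_\fq$. Let $\fM\lhd R$ be a maximal ideal containing $p$ and almost all $T_\fq-1$. We call $\fp\nmid\fm$ \textit{supersingular} for $\fM$ if every maximal ideal of $R[\Ver_\fp]$ above $\fM$ contains $\Ver_\fp$.

\begin{lem}\label{lemInsep}
Let $\fp$ be supersingular for $\fM$, and let $P\in B(\bar F)[\fM]$ be a point which is not $F$-rational. Then there is a product $x$ of primes dividing $\fm$, not a $p$-th power, with $\fp^p\mid x'$. If, at $\infty$, $P$ lifts to a point $\tilde P$ of the torus such that $|\chi(\tilde P)|\in q^\Z$ for all $\chi\in Y$, then $p\mid\deg(x)$.
\end{lem}
\begin{proof}
First we show that $P$ is defined over $F'=F^{1/p}$. Its image in $B^{(p)}$ lies in the kernel of the Verschiebung $V:B^{(p)}\to B$. This kernel is \'etale, and remains so modulo almost all $\fq$. On its reduction $\Fr_\fq$ is invertible, so $\Ver_\fq=0$ and $\Fr_\fq=T_\fq$. By the Chebotarev theorem, the image of $P$ is $F$-rational, i.e., $P\in B(F')$.

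Next we construct suitable differentials. Let $\cB$ be the identity component of the N\'eron model of $B$ over $\p^1$, and let $\omega$ be its bundle of invariant differentials. Let $\cW$ be the vector bundle obtained by dividing $\omega/\fM\omega$ by its torsion. The Verschiebung of $\cB$ induces $V^\ast:\cW\to\cW^{(p)}$, which is bijective on the generic fibre. Therefore
$$X=\{\alpha\in\cW\otimes F^\sep\mid V^\ast\alpha=\alpha^{(p)}\}$$
is an $\F_p$-vector space with $X\otimes F^\sep=\cW\otimes F^\sep$. For $0\neq\alpha\in X$ and any place of $F^\sep$, we have $p\ord(\alpha)=\ord(V^\ast\alpha)\geq\ord(\alpha)$. So $\alpha$ is integral everywhere.

Let $\bar\alpha$ be the reduction of $\alpha$ at a place above a good prime $\fq$. Iterating the equation for $\alpha$, we see that $\Ver_\fq^\ast\bar\alpha$ is the Frobenius conjugate of $\bar\alpha$. Since $\Fr_\fq$ annihilates differentials, $\Ver_\fq$ acts on the fibre of $\cW$ as $T_\fq=1$ for almost all $\fq$. Also, reduction is injective on $X$ for almost all $\fq$. By the Chebotarev theorem again, the elements of $X$ are defined over $F$, so they are global sections of $\cW$. At $\fp$ we have $\Ver_\fp^\ast\bar\alpha=\bar\alpha$, while $\Ver_\fp$ is nilpotent on the fibre of $\cW$. Hence all $\alpha\in X$ vanish at $\fp$.

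Pull-back along $P$ is an $F$-linear map from $\omega\otimes F$ to $\Omega^1_{F'/F}=\Omega^1_{F'}$. It factors through $\cW\otimes F$, because $\fM P=0$. It is non-zero: otherwise the value at $P$ of every local function on $B$ would have zero differential, and so would lie in $(F')^p=F$. Choose $\alpha\in X$ with $P^\ast\alpha\neq0$. Let $\xi\in\Omega^1_F$ correspond to $P^\ast\alpha$ under the isomorphism of fields $F'\to F$, $a\mapsto a^p$.

At a good prime, $P$ extends to an integral point of $\cB$, so $\xi$ is regular. As $\alpha$ vanishes at $\fp$, and $\fp$ has ramification index $p$ in $F'$, we get $\ord_\fp(\xi)\geq p$.

At a bad place, $\chi\mapsto d\chi/\chi$ identifies $Y\otimes\cO_K$ with $\omega\otimes\cO_K$, and $V^\ast(d\chi/\chi)=(d\chi/\chi)^{(p)}$. Thus $X=Y/\fM Y$, and $\alpha$ is the image of $d\chi/\chi$ for some $\chi\in Y$. Lift $P$ to a $K^{1/p}$-point $\tilde P$ of the torus. Then $P^\ast\alpha=d\log\chi(\tilde P)$. So $\xi$ has at most a simple pole, and its residue is the class in $\F_p$ of the normalized valuation of $\chi(\tilde P)\in K^{1/p}$.

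Let $e_\fq\in\{0,\dots,p-1\}$ represent the residue at $\fq\mid\fm$, and put $x=\prod\fq^{e_\fq}$. The differential $\xi-dx/x$ on $\p^1$ is regular except possibly for a simple pole at $\infty$, so it is zero. Since $\xi\neq0$ and $\ord_\fp(\xi)\geq p$, the first claim follows. Under the last hypothesis the valuation of $\chi(\tilde P)$ in $\Fi^{1/p}$ is divisible by $p$. The residue $-\deg(x)$ of $\xi$ at $\infty$ is then zero in $\F_p$.
\end{proof}

\begin{prop}\label{propNew}
Let $g$ be a newform of square-free level $\fm$, and let $\fM\lhd R_g$ be a maximal ideal containing $p$ and almost all $\lambda_\fq-1$. Then $\lambda_\fp\in\fM$ for some prime $\fp\nmid\fm$. Moreover, there is a product $x$ of primes dividing $\fm$, not a $p$-th power, with $\fp^p\mid x'$.
\end{prop}
\begin{proof}
The first part is a variant of P\'al's argument in \cite{PalIJNT}. Let $B=B_g$, and consider the infinite Galois module $D=B(\bar F)[\fM^\infty]$. At a bad place, $B(\bar F)[p^\infty]\cong\Lambda\otimes\Q_p/\Z_p$. So $D$ is unramified there, and the decomposition group at $\infty$ acts trivially.

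Suppose $\lambda_\fq\notin\fM$ for all $\fq\nmid\fm$. Then $\Fr_\fq+\Ver_\fq$ is invertible on the $\fM$-component of the $p$-divisible group of $B$ modulo $\fq$, so this component is ordinary. Hence $D$ is unramified at $\fq$, with Frobenius acting as $\Fr_\fq$. But $F$ has no non-trivial unramified extension in which $\infty$ splits completely. Therefore $\Fr_\fq=1$ on $D$, and $\lambda_\fq-1-|\fq|$ annihilates $D$. This is impossible, since $\lambda_\fq-1-|\fq|$ is an isogeny by the Weil bound. So $\fp$ exists.

The group $C=B(F^\sep)[p^\infty]$ is finite. Indeed, if $u$ is an $\Fi^\sep$-point of the torus at $\infty$ with $u^{p^k}\in\Lambda$, then $u$ is $\Fi$-rational. Thus $C\subseteq B(\Fi)$, and $C$ injects into the component group. The ring $R_g$ acts on $B'=B/C$. Since $B(F^\sep)\to B'(F^\sep)$ is surjective with kernel $C$, we have $B'(F^\sep)[p]=0$. Finally, $\fp$ is supersingular for $\fM$, because $\Ver_\fp^2=\lambda_\fp\Ver_\fp-|\fp|$. Now apply Lemma \ref{lemInsep} to a non-zero point of $B'(\bar F)[\fM]$.
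\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Fix an embedding $\bar\Q\subset\bar\Q_p$. Congruences below are modulo the maximal ideal of $\bar\Z_p$. Every maximal ideal of $\T$ above $p$ is the kernel of the reduction of a homomorphism $\T\to\bar\Z_p$. Thus $p$ is an Eisenstein prime number for $\fn$ if and only if there is a newform $g$ of level $\fm\mid\fn$ such that
\begin{equation}\label{eqEisp}
\lambda_\fq(g)\equiv1\qquad\text{for all }\fq\nmid\fn.
\end{equation}
For such $g$, the prime $\fp$ of Proposition \ref{propNew} must divide $\fn/\fm$. So $\fn$ is exceptional, and $\deg(\fn)>(p+1)\deg(\fp)$ by (\ref{eqDeg}). If $p$ is not an Eisenstein prime number, then no $\T/\fE$-module has $p$-torsion. Part (i) now follows from Theorem \ref{thm1}. Part (ii) is the content of the next two lemmas.

\begin{lem}
$p$ is an Eisenstein prime number for $T(T^{p+1}-1)$.
\end{lem}
\begin{proof}
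Apply \cite[Thm.\ 1.9]{PW} over $\F_p(t)$ to the level $t^2(t-1)$. It gives a newform $g_0$ with $\lambda_\fq(g_0)\equiv1$ for all $\fq\neq t,t-1$. The level of $g_0$ is exactly $t^2(t-1)$, since there are no cusp forms in smaller degree. Let $\rho=\rho_{g_0}$.

If the inertia group at $t$ fixed a non-zero vector, it would act unipotently, and the exponent of the conductor at $t$ would be at most $1$. As this exponent is $2$, there are no fixed vectors and $\rho$ is tame at $t$. A generator of tame inertia is conjugate to its $p$-th power. So its eigenvalues $\zeta^{\pm1}$ satisfy $\zeta^e=1$ for some $e\in\{p-1,p+1\}$.

Embed $\F_p(t)$ in $F$ by $t=T^e$, and restrict $\rho$ to the Galois group of $F$. The restriction is unramified outside $T(T^e-1)\infty$, all inertia groups act unipotently, and at $\infty$ it is still the representation of a Tate curve. It is semisimple and its image contains a non-trivial unipotent element, so it is irreducible. By \S\ref{ssNew}, it is $\rho_g$ for a newform $g$ whose level divides the square-free polynomial $T(T^e-1)$.

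For $\fq\nmid T(T^e-1)$ we have $\lambda_\fq(g)=\alpha^k+\beta^k$, where $k\geq1$ and $\alpha,\beta$ are the Frobenius eigenvalues of $\rho$ at the prime below $\fq$. Since $\alpha+\beta\equiv1$ and $\alpha\beta\equiv0$, we get $\lambda_\fq(g)\equiv1$. Thus $p$ is an Eisenstein prime number for $T(T^e-1)$. By part (i) of the theorem, $e+1\geq p+2$, so $e=p+1$.
\end{proof}

\begin{lem}
If $\fn$ is square-free of degree $p+2$, then $\Phi_\infty[\fE]$ has no $p$-torsion.
\end{lem}
\begin{proof}
Otherwise $\Phi_\infty[\fM]\neq0$ for a maximal ideal $\fM\lhd\T$ containing $\fE$ and $p$. By (\ref{eqVal}), there is a non-zero $P\in J(\bar F)[\fM]$ whose lifts to $\Hom(H,\bar F_\infty^\times)$ have absolute values in $q^\Z$.

Consider a homomorphism $\T\to\bar\Z_p$ whose reduction has kernel $\fM$. The corresponding newform satisfies (\ref{eqEisp}). By Proposition \ref{propNew} and (\ref{eqDeg}), its level is $\fm=\fn/\fp$, where $\deg(\fp)=1$ and $\lambda_\fp\equiv0$. The image of $U_\fp$ is a root of $X^2-\lambda_\fp X+|\fp|$, so $U_\fp\in\fM$. For $\fq\mid\fm$ the image of $U_\fq$ is $\pm1$, so $U_\fq\notin\fM$. Hence $\fp$ and $\fm$ depend only on $\fM$.

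Let $\epsilon\in\T^0\otimes\Q$ be the idempotent corresponding to the newforms of level $\fm$. Let $B\subseteq J$ be the image of a non-zero integer multiple of $\epsilon$ lying in $\T^0$. We have just shown that $\fM$ is not in the support of $(1-\epsilon)\T$. So there is $t\in\T\setminus\fM$ with $(1-\epsilon)t=0$, and then $tJ\subseteq B$. In particular, $P\in\T\cdot tP\subseteq B(\bar F)$.

We apply Lemma \ref{lemInsep} to $B$, taking for $R$ the image of $\T^0$, with the maximal ideal induced by $\fM$. Every newform of level $\fm$ satisfying (\ref{eqEisp}) has $\lambda_\fp\equiv0$, by Proposition \ref{propNew}. The corresponding eigenvalues of $\Ver_\fp$ are therefore non-units, so $\fp$ is supersingular. The torus of $B$ at $\infty$ is a subtorus of that of $J$, so its characters are restrictions of elements of $H$. Thus $P$ satisfies the last hypothesis of the lemma. If $P$ were not $F$-rational, (\ref{eqDeg}) would give $\deg(\fm)\geq p+2$. Hence $P\in J(F)$.

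Let $\fq\mid\fm$. Since $\fn$ is square-free, the component group of $J$ at $\fq$ has order prime to $p$, by \cite[Thm.\ 5.3]{PW1}. So $P$ specializes to the identity component at $\fq$. The homomorphism $t:J\to B$ extends to the N\'eron models, so the same is true of $tP$ on $B$. But $B$ has toric reduction at $\fq$, so $tP=0$. This contradicts $t\notin\fM$.
\end{proof}

\section{The characteristic: non square-free levels}\label{sNSF}

\begin{proof}[Proof of Theorem \ref{thm3} (i)]
Suppose $\fp^2\mid\fn$, and $\fn$ is not of one of the two listed forms. Choose a prime $\fq\mid\fn/\fp^2$, and put $d=\fn/(\fp\fq)$. Then $d$ and $d\fq$ belong to the set $D$ of divisors of $\fn/\fp$ which are divisible by $\fp$ and have degree at least $2$.

All $G_{d'}$ are $\Z_p$-valued. The cochain $E=G_d-G_{d\fq}$ is non-zero modulo $p$, as its value on $e(1+\deg(d),0)$ is $(1-|\fq|)/(1-q^2)$. By (\ref{eqM}), $p$ divides $M_{b,d'}$ for all $b\mid\fn$ and $d'\in D$. By Lemma \ref{lemEis} (ii), there is $h\in\cH(\fn,\Z_p)$ with $\res(E)=p\res(h)$. Evaluation at
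$$f=p^{-1}E-h\in H\otimes\Q_p$$
defines a non-zero homomorphism $H^\vee\to\Q_p/\Z_p$. It vanishes on $\iota(H)$ by Lemma \ref{lemEis} (i), and on $\fE H^\vee$ because the generators of $\fE$ annihilate $E$. So it is a non-zero character of $\Phi_\infty/\fE\Phi_\infty$.

By (\ref{eqUG}), each $E|T_m$ is congruent modulo $p$ to a $\Z$-linear combination of the $G_{d'}$ with $d'\in D$. For such $d'$,
$$G_{d'}(e(2,\pi))=\frac{|d'|}{q(1-q^2)}\in p\Z_p.$$
Hence $(f|T_m)^\ast(1)\in\Z_p$ for all $m$. Our character therefore vanishes on the image of $\theta_\fn$, and $\theta_\fn$ is not surjective.
\end{proof}

For part (ii) we need a relation among Hecke operators. For $s=3$ it was found in \cite[\S4]{PW}.

\begin{lem}\label{lemRel}
Let $s\geq3$ and $j=\lfloor s/2\rfloor$. Let $S$ be the set of all $m\in A$, not necessarily monic, with $\deg(m)\leq s-2$ and $m\equiv1$ modulo $T^j$. Then
$$\sum_{m\in S}T_{(m)}=0\ \text{ in }\T(T^s),\qquad\sum_{m\in S}\sigma(m)=q^{\lceil3s/2\rceil-3}.$$
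\end{lem}
\begin{proof}
Let $f\in\cH_0(T^s,\Z)$ and $y\in T^{-j}A$. Choose $\gamma\in\GL_2(A)$ with $\gamma\infty=y$, let $b$ be the denominator of $y$, and put $w=T^s/b^2\in A$. Then $\gamma^{-1}e(s,y)$ is the complement of a disc $e(k,y')$ with $k=1-\deg(w)$. The cochain $f|\gamma$ is invariant under translation by $wA$, and $e(k-i,y')$ is a disjoint union of $q^i$ such translates of $e(k,y')$. Hence
$$(f|\gamma)(e(k-i,y'))=-q^if(e(s,y)).$$
The left side vanishes for large $i$, since $f$ is cuspidal. So $f(e(s,y))=0$ for all $y\in T^{-j}A$. Applying Fourier inversion on $A/T^j$ to (\ref{eqFE}), we get $\sum_{m\in S}a_m(f)=0$. The first claim follows from the injectivity of (\ref{eqGek}).

Let $\chi$ run over the $q^{j-1}$ characters of the group of units of $A/T^j$ with constant term $1$. Put $L(\chi,u)=\sum_{a(0)=1}\chi(a)u^{\deg(a)}$. The sum of the $\sigma(m)$ is the coefficient of $u^{s-2}$ in
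$$q^{1-j}\sum_\chi\frac{L(\chi,u)L(\chi,qu)}{1-u}.$$
If $\chi\neq1$, then $L(\chi,u)/(1-u)$ is a polynomial of degree at most $j-2$, so the corresponding term has degree at most $2j-3<s-2$. For $\chi=1$ we have $L(\chi,u)=(1-u)/(1-qu)$, and the term is $1/(1-q^2u)$. The coefficient is therefore $q^{2s-j-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3} (ii)]
Let $\fn=T^r$, $U=U_T$ and $Q=\T/\fE$. The ring $Q$ is generated by $U$. By \cite[Lem.\ 2.6]{PW}, $U^i$ maps $H$ into $\cH_0(T^{r-i},\Z)$ for $i\leq r-2$; in particular $U^{r-2}=0$. For $0\leq i\leq r-3$, Lemma \ref{lemRel} with $s=r-i$ shows that the cyclic group $U^iQ/U^{i+1}Q$ is annihilated by $q^{\lceil3s/2\rceil-3}$. Hence
\begin{equation}\label{eqBound}
\#Q\leq q^k,\qquad k=\sum_{s=3}^r\big(\lceil3s/2\rceil-3\big)=\sum_{i=1}^{r-2}\max(i,r-i).
\end{equation}
The two sums agree by induction on $r$.

Let $C\subseteq J(F)$ be the group of classes of $F$-rational cuspidal divisors of degree zero. The main theorem of \cite{Ho1}, for the prime $T$, states that
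$$C\cong\bigoplus_{i=1}^{r-2}\Z/q^{\max(i,r-i)}\Z.$$
The rational cuspidal divisors of degree zero are $\Q$-linear combinations of the divisors of the $\Delta_d/\Delta$; see \cite[\S2.1]{Ho1}. Since $T_\fp$ acts on $r(\Delta_d/\Delta)$ by $|\fp|+1$ for $\fp\neq T$, it acts in the same way on these divisors. So $\fE$ annihilates $C$. By (\ref{eqVal}), the $p$-group $C$ injects into $\Phi_\infty[\fE]$.

Suppose $Q\cong\Phi_\infty[\fE]$. Comparing orders, we see that $Q\cong C$ and that equality holds in (\ref{eqBound}). Then $Q/UQ$ is cyclic of order $q^{\lceil3r/2\rceil-3}$, while $C$ has exponent $q^{r-1}$. For $r\geq5$ this is a contradiction.
\end{proof}

\end{document}
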